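\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\Beta}{{\mathrm B}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\dif}{{\,d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Optimal acceleration of sums over zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brent, Platt and Trudgian estimate a sum $\sum\phi(\gamma)$ from the
zeta zeros up to height $T$, with error
$O(|\phi'(T)|\log T+\phi(T)/T)$. We extend their estimate to an explicit
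expansion of arbitrary order, which for $\phi(t)=t^{-c}$ saves a factor
$\log^2T$ unconditionally. On the Riemann Hypothesis, for completely
monotone $\phi$, we construct weights for the same zeros that reduce the
error to $((e\sqrt{2\pi}+o(1))/(T\log^{3/2}T))^T$, and we prove that no
translation-invariant linear rule does better.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write the nontrivial zeros of $\zeta(s)$, repeated according to
multiplicity, as $\rho=\frac12+\delta+i\gamma$. Fix $T_0\ge2\pi$.
We say that a function $\phi\in C^{k+1}[T_0,\infty)$ satisfies $(M_k)$ if
\[
(-1)^j\phi^{(j)}(t)\ge0\qquad(0\le j\le k+1,\ t\ge T_0),
\]
and that it is \emph{completely monotone} if this holds for every $k$.
Our subject is the estimation of $\sum\phi(\gamma)$ when only the zeros
up to height $T$ are available. A prime on a sum halves the terms at its
endpoints, and $\vartheta$ stands for any number in $[-1,1]$.
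The standard functions $N$, $Q$, $S$ and $\theta$ are recalled in
\S\ref{sec:prelim}.

The starting point is the following refinement \cite[Thm.~1]{BPT} of a
lemma of Lehman.

\begin{known}[Brent, Platt and Trudgian]
If $\phi$ satisfies $(M_1)$, $\int_{T_0}^\infty\phi(t)\log t\dif t<\infty$
and $T\ge T_0$, then
\[
\sump_{T\le\gamma}\phi(\gamma)
=\frac1{2\pi}\int_T^\infty\phi(t)\log(t/2\pi)\dif t-\phi(T)Q(T)+E_2(T),
\]
where
\begin{equation}\label{eq:BPT}
|E_2(T)|\le(4.134+0.118\log T)|\phi'(T)|+0.066\,\phi(T)/T.
\end{equation}
\end{known}

Bounds of this shape remain in use, for example in \cite{FJ}. They rest
on bounds for $S_1(T)=\int_0^TS(t)\dif t$. Recent work on $S_1$
\cite{Amberger} improves the constants, and the bounds known on the
Riemann Hypothesis (RH) \cite{CCM} save a factor $(\log\log T)^2$.
To do much better we change the estimate itself.

A proof of RH has very recently been announced (see \cite{Pintz}).
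We have not examined it, and we treat RH as a hypothesis. It is assumed
only where stated.

Our first theorem is an Euler--Maclaurin formula. Put $U_0=S$ and
\begin{equation}\label{eq:U}
U_j(t):=\frac1\pi\Im\left(\frac{i^j}{(j-1)!}\int_0^\infty
x^{j-1}\log\zeta(\tfrac12+x+it)\dif x\right)\qquad(j\ge1).
\end{equation}
The values $U_j(T)$ can be found by quadrature, or from the zeros up to
height $T$ as in Remark~\ref{rem:compute}. Define
\[
B_k(t):=\sum_{j=0}^k(-1)^j\phi^{(j)}(t)U_j(t),\qquad
a_k:=\frac{0.45}{(\log2)^k}\,,\qquad b_k:=\frac{(3/2)^{k-1}}{(k-1)!}\,.
\]

\begin{theorem}\label{thm:convergent}
Suppose that $\phi$ satisfies $(M_k)$ with $k\ge2$, that
$\int_{T_0}^\infty\phi(t)\log t\dif t<\infty$, and that
$T\ge T_0+\frac12$. Let $V:=\max(T-\frac12,\,3\times10^{12})$. Then
\begin{equation}\label{eq:main}
\sump_{T\le\gamma}\phi(\gamma)
=\frac1\pi\int_T^\infty\phi(t)\theta'(t)\dif t-B_k(T)+R_k(T)+Z_k(T),
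\end{equation}
where
\begin{align}
|R_k(T)|&\le(a_k+b_k\log T)|\phi^{(k)}(T)|+b_k|\phi^{(k-1)}(T)|/T,
\label{eq:R}\\
|Z_k(T)|&\le\frac{|\phi'(V)|+4V^{3/4}\phi''(V)}{\log V}\,.\label{eq:Z}
\end{align}
On RH we have $Z_k(T)=0$.
\end{theorem}

For $\phi(t)=t^{-c}$, the case $k=2$ already replaces the error
$T^{-c-1}\log T$ in \eqref{eq:BPT} by $T^{-c-1}/\log T$.
At practical heights the gain is far larger. For $\sum_{\gamma>0}\gamma^{-2}$,
the first $649$ zeros give an unconditional error below
$2.7\times10^{-39}$, whereas \cite{BPT} obtains $5\times10^{-28}$ from
$10^{10}$ zeros. Theorem~\ref{thm:convex} gives a non-explicit improvement
under $(M_1)$ alone, and Theorem~\ref{thm:divergent} covers divergent sums.

For completely monotone $\phi$, a suitable $k$ gives $R_k(T)\ll2^{-T}$
(Remark~\ref{rem:exp}). This raises the question of the best rate
attainable by weighting the zeros below $T$. For a single sum the question
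is empty, since a weight could be tuned to the answer. We therefore require
the same weights to work wherever the origin $\tau$ is placed.

A \emph{rule of length $T$} consists of a real integrable function $\psi$
with $\psi(t)=\phi(|t|)$ for $|t|>T$, and a continuous function $m$ of the
form $m(\tau)=A\log\tau+B+o(1)$ as $\tau\to\infty$. With $\gamma$ running
over ordinates of both signs, the rule is
\[
\sum_{|\gamma-\tau|>T}\phi(|\gamma-\tau|)\approx
m(\tau)-\sum_{|\gamma-\tau|\le T}\psi(\gamma-\tau).
\]
Its error and mean square error are
\[
\EE(\tau):=\sum_\gamma\psi(\gamma-\tau)-m(\tau),\qquad
\|\EE\|^2:=\limsup_{Y\to\infty}\frac1Y\int_0^Y\EE(\tau)^2\dif\tau.
\]
The original sum is the case $\tau=0$, and the estimate of \cite{BPT}
corresponds to taking $\psi=\phi(T)$ on $[-T,T]$.

\begin{theorem}\label{thm:optimal}
Assume RH. Let $\phi\not\equiv0$ be completely monotone, with
$\int_{T_0}^\infty\phi(t)\log t\dif t<\infty$, and put
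\[
\varepsilon(T):=\left(\frac{e\sqrt{2\pi}}{T(\log T)^{3/2}}\right)^{T}.
\]
The following hold as $T\to\infty$.

\smallskip\noindent
{\rm(a)} There is a rule of length $T$ with
$\|\EE\|\le\varepsilon(T)e^{o(T)}$ and
\[
|\EE(\tau)|\le\varepsilon(T)e^{o(T)}\log(2+|\tau|)
\quad\text{for every real }\tau.
\]
Its main term, given by \eqref{eq:m}, comes only from the gamma factor and
the pole of $\zeta(s)$.

\smallskip\noindent
{\rm(b)} Every rule of length $T$ has $\|\EE\|\ge\varepsilon(T)e^{-o(T)}$,
uniformly in the rule.
\end{theorem}

Since $\log\varepsilon(T)\sim-2\pi N(T)$, each zero is asymptotically worth
$2\pi/\log10\approx2.73$ decimal digits. Unlike
Theorem~\ref{thm:convergent}, this result is not numerically explicit.

Several ingredients are known. The functions $U_j$ go back to Littlewood;
see Fujii \cite{Fujii} and Inoue \cite{Inoue} for the unconditional theory.
The order of magnitude of $Z_2$ is implicit in Selberg's density theorem
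\cite{Selberg} and in \cite{Fujii}. The use of Fujii's work is suggested in
\cite[\S3]{BPTH}, where the lack of an explicit version is noted.
Arias de Reyna \cite{Arias}, following Delsarte, computes
$\sum_{\gamma>0}(\gamma-i\delta)^{-s}$ to high precision from a Gaussian sum
over zeros together with a sum over primes. Such methods, and methods using
values of $\zeta(s)$, lie outside Theorem~\ref{thm:optimal}(b).
Test functions that suppress individual Dirichlet coefficients occur in
\cite{BRS,FR}. Our choice of test function uses Rakhmanov's idea of a
constrained equilibrium measure \cite{Rakhmanov}.

We bound $U_j$ in \S\ref{sec:prelim} and treat finite sums in
\S\ref{sec:finite}. In \S\ref{sec:off} we bound $\sum\delta^2$ explicitly in
short intervals. Infinite sums follow in
\S\S\ref{sec:convergent}--\ref{sec:divergent}.
Theorem~\ref{thm:optimal} is proved in \S\ref{sec:optimal}, which is
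independent of \S\S\ref{sec:finite}--\ref{sec:divergent}.

\section{Preliminaries}\label{sec:prelim}

If $t>0$ is not an ordinate, we define $\log\zeta(\sigma+it)$ by
continuation from $\sigma=+\infty$, put
$S(t)=\pi^{-1}\Im\log\zeta(\frac12+it)$, and let $N(t)$ count the zeros with
$0<\gamma<t$. At an ordinate, $N$ and all the $U_j$ are given the mean of
their one-sided limits. With
$\theta(t)=\Im\log\Gamma(\frac14+\frac{it}2)-\frac t2\log\pi$, we have
\cite[\S9.3]{Titch}
\begin{equation}\label{eq:N}
N(t)=\frac{\theta(t)}\pi+1+S(t)
=\frac t{2\pi}\log\frac t{2\pi e}+\frac78+Q(t),
\end{equation}
the second equality defining $Q$. Also
$\theta'(t)=\frac12\log(t/2\pi)+O(t^{-2})$.
Platt and Trudgian \cite{PT} proved that $\delta=0$ whenever
$0<\gamma\le3\,000\,175\,332\,800$.

\begin{lemma}\label{lem:U}
If $k\ge1$ and $t\ge2\pi$, then $|U_k(t)|\le a_k+b_k\log t$.
\end{lemma}

\begin{proof}
We may suppose that $t$ is not an ordinate. Let $g(w)=\log(1-w)+w$, and
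integrate $|g|$ along a non-real ray from $0$ to $|w|=x\le\frac32$.
If $x\le1$, the power series shows that the result is at most $x^3/2$.
For $1<|w|\le\frac32$ we have
\[
|g(w)|\le-\log(|w|-1)+\log\tfrac54+\pi+\tfrac32\le4.87-\log(|w|-1).
\]
So for $x=1+h$ the result is at most
$\frac12+5.87h-h\log h\le0.87+5.87h\le\frac43x^3$.
Rescaling, for non-real $z$ with $|z|\le1$ we get
\begin{equation}\label{eq:g}
\int_0^{3/2}|g(uz)|\dif u\le\tfrac92|z|^2.
\end{equation}

Put $s=2+it$, and let $\omega$ run over all zeros of $\zeta$, including the
trivial ones. Hadamard's product gives
\[
\log\zeta(s-u)=\log\zeta(s)-u\frac{\zeta'}\zeta(s)
+\sum_\omega g\Big(\frac u{s-\omega}\Big)-g\Big(\frac u{s-1}\Big).
\]
Integrating Binet's formula by parts shows that
$|\Gamma'(z)/\Gamma(z)-\log z|\le1/|z|$ for $\Re z>0$. Hence
\begin{align*}
\sum_\rho\frac1{|s-\rho|^2}\le\sum_\rho\Re\frac1{s-\rho}
&=\Re\Big(\frac{\zeta'}\zeta(s)+\frac1{s-1}
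+\frac12\frac{\Gamma'}\Gamma\Big(\frac s2+1\Big)\Big)-\frac{\log\pi}2\\
&\le0.57+0.025+0.22+\tfrac12\log(t/2\pi).
\end{align*}
The trivial zeros and the pole add at most $\pi/(4t)+0.025\le0.15$, making a
total below $\frac12\log t+0.05$. By \eqref{eq:g},
\[
\int_{1/2}^2|\log\zeta(\sigma+it)|\dif\sigma
\le\tfrac32\log\zeta(2)+\tfrac98(0.57)+\tfrac92(\tfrac12\log t+0.05)
\le\pi\log t.
\]
Thus $x\le\frac32$ contributes at most $b_k\log t$ to \eqref{eq:U}.
For $x\ge\frac32$ we have
$|\log\zeta(\frac12+x+it)|\le2^{3/2-x}\log\zeta(2)\le0.45\pi\,2^{-x}$,
and this range contributes at most $a_k$.
\end{proof}

\section{Finite sums}\label{sec:finite}

The next identity requires no sign conditions. Write
\[
\phi_k(\rho):=\sum_{0\le2j\le k}
\frac{(-1)^j\delta^{2j}}{(2j)!}\,\phi^{(2j)}(\gamma).
\]

\begin{lemma}\label{lem:finite}
If $k\ge0$, $0<T_1<T_2$ and $\phi\in C^{k+1}[T_1,T_2]$, then
\begin{multline*}
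\sump_{T_1\le\gamma\le T_2}\phi_k(\rho)
=\frac1\pi\int_{T_1}^{T_2}\phi(t)\theta'(t)\dif t+B_k(T_2)-B_k(T_1)\\
-(-1)^k\int_{T_1}^{T_2}\phi^{(k+1)}(t)U_k(t)\dif t.
\end{multline*}
\end{lemma}

\begin{proof}
Between ordinates, $U_0'=-\theta'/\pi$ by \eqref{eq:N}. Differentiating
\eqref{eq:U} and integrating by parts gives $U_j'=U_{j-1}$ there.
Consequently
\[
B_k'=-\phi\,\theta'/\pi+(-1)^k\phi^{(k+1)}U_k.
\]
As $t$ increases through an ordinate, $\log\zeta(\frac12+x+it)$ jumps by
$2\pi i$ for each zero at that height with $\delta>x$. So, for $j\ge1$, the
jump of $U_j$ is $2\Re(i^j)\sum_{\delta>0}\delta^j/j!$. By the symmetry
$\delta\mapsto-\delta$, this is the sum of $\Re(i\delta)^j/j!$ over all zeros
at that height, and the latter expression is also correct for $j=0$.
Thus $B_k$ jumps by $\sum\phi_k(\rho)$. Adding the jumps to the integral of
$B_k'$ proves the lemma. A jump at an endpoint is counted by half.
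\end{proof}

\begin{remark}\label{rem:compute}
If $\phi(t)=(T-t)^k/k!$, then $B_k(T)=U_k(T)$ and the last integral
vanishes. Lemma~\ref{lem:finite} then expresses $U_k(T)$ in terms of the
zeros up to height $T$, the function $\theta$, and the absolute constants
$U_j(2\pi)$, $j\le k$.
\end{remark}

\section{Zeros off the critical line}\label{sec:off}

The difference between $\phi_k(\rho)$ and $\phi(\gamma)$ is quadratic in
$\delta$. We control it by the following estimate.

\begin{theorem}\label{thm:off}
If $T\ge3\times10^{12}$ and $h\ge0$, then
\[
\sum_{T\le\gamma\le T+h}\delta^2\le\frac{1.99\,(h+4T^{3/4})}{\log T}\,.
\]
\end{theorem}

For comparison, integrating Simoni\v c's explicit density estimate
\cite[Thm.~1]{Simonic}, which concerns $h=T$, produces a constant larger than
$10^5$. We use Selberg's mollifier, Atkinson's dissection of the mean square
\cite{Atkinson}, and a Blaschke product as in \cite{BSY}. In this section
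\[
\tau\ge2.9\times10^{12},\quad W=\tau^{3/4},\quad X=\tau^{1/5},\quad
z=W+i\tau,\quad P_\tau(t)=\frac{W/\pi}{W^2+(t-\tau)^2}\,.
\]

\begin{lemma}\label{lem:mean}
Let $0<u\le0.99$ and $\sigma=(1+u)/2$. There is a Dirichlet polynomial
$M(s)=\sum_{d\le X}\lambda_dd^{-s}$, with $\lambda_1=1$ and
$\lambda_d\in[-1,1]$, such that
$I:=\int_\R|(\zeta M)(\sigma+it)|^2P_\tau(t)\dif t$ satisfies
\[
\log I\le-\log(1-X^{-u})+1.002\,\tau^{-0.1-0.69u}\log X+400\,\tau^{-3/5}.
\]
\end{lemma}

\begin{proof}
For now fix any $\lambda_d\in[-1,1]$ and let $\sigma$ vary, with
$u=2\sigma-1$. Put $A(s)=\zeta(s)M(s)=\sum\alpha_nn^{-s}$ and
\[
J_c(\sigma)=\frac1{2\pi i}\int_{\Re w=c}
A(\sigma+w)A(\sigma-w)\frac{2z\dif w}{z^2-w^2}\,,\qquad
r(\sigma)=\frac{2zM(1)A(u)}{z^2-(1-\sigma)^2}\,.
\]
As $|A(\sigma+it)|$ is even in $t$, we have $I=\Re J_0(\sigma)$.
By the convexity bound for $\zeta$, the function $J_{1/2}$ is holomorphic in
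$\frac12<\Re\sigma<\frac32$. Moving the contour gives
\begin{equation}\label{eq:shift}
J_0=J_{1/2}+r\quad(1<\sigma<\tfrac32),\qquad
J_0=J_{1/2}-r\quad(\tfrac12<\sigma<1).
\end{equation}
For $1<\sigma<\frac32$, termwise integration gives
\[
J_0(\sigma)=\sum_n\frac{\alpha_n^2}{n^{2\sigma}}
+2\sum_{d,e}\lambda_d\lambda_e\sum_{h\ge1}h^{-2\sigma}
\sum_{\substack{n\ge1\\ d\mid n,\ e\mid n+h}}f(n/h),
\]
where $f(v)=v^{z-\sigma}(1+v)^{-z-\sigma}$. The inner sum is empty unless
$(d,e)\mid h$, and then $n$ runs over one class modulo $[d,e]$. By Euler
summation, it equals $h\,\Beta(z+1-\sigma,u)/[d,e]$ plus the integral of $f'$
against a sawtooth bounded by $\frac12$. Here $\Beta$ is the beta function.
The sawtooth terms add up to a function $\Delta(\sigma)$ holomorphic in
$\frac12<\Re\sigma<\frac32$. By \eqref{eq:shift} and analytic continuation,
for $\frac12<\sigma<1$ we have
\begin{multline}\label{eq:J}
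J_0(\sigma)=\zeta(1+u)\sum_{d,e}\frac{\lambda_d\lambda_e}{[d,e]^{1+u}}\\
+2\zeta(u)\Beta(z+1-\sigma,u)\sum_{d,e}\frac{\lambda_d\lambda_e}{de}(d,e)^{1-u}
+\Delta(\sigma)-2r(\sigma).
\end{multline}

Now fix $u$. Selberg's sieve weights \cite[\S6.5]{IK} have $\lambda_1=1$ and
$|\lambda_d|\le1$, and they make the first double sum the reciprocal of
\[
\sum_{q\le X}\mu^2(q)\prod_{p\mid q}\frac1{p^{1+u}-1}
\ge\sum_{n\le X}n^{-1-u}\ge\zeta(1+u)(1-X^{-u}).
\]
The last inequality holds because
$n^{-1-u}/\int_n^{n+1}x^{-1-u}\dif x$ decreases with $n$.
So the first term of \eqref{eq:J} is at most $(1-X^{-u})^{-1}$.

The second term has non-positive real part. Indeed,
$-1/(1-u)<\zeta(u)<0$; the series
$\Beta(a,u)=\sum_{j\ge0}(1-u)_j/(j!\,(a+j))$ has positive real part for
$\Re a>0$; and the quadratic form is non-negative because
$n^{1-u}$ is a divisor sum of a non-negative function.

Next, $f'(v)/f(v)=(z-\sigma-2\sigma v)/(v(1+v))$, so
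\[
\int_0^\infty|f'(v)|\dif v\le(|z-\sigma|+W-\sigma)\,\Beta(W-\sigma,2+u)
\le\frac{(\tau+2W)\Gamma(2+u)}{(W-1)^{2+u}}\,,
\]
and $|\Delta|$ is at most $X^2\zeta(1+u)$ times this. We have
$(1-X^{-u})\zeta(1+u)\le(1+u)\log X$,
$(1+u)\Gamma(2+u)\le(2e)^u$ and $2e/(W-1)\le\tau^{-0.69}$. Therefore
\[
(1-X^{-u})|\Delta|\le1.002\,\tau^{-0.1-0.69u}\log X.
\]
Finally, $2|r|\le400X^2/\tau$. The lemma follows from $\log(1+x)\le x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
Keep the notation of Lemma~\ref{lem:mean}. For any finite collection of
zeros with $\Re\rho>\sigma$, the function
\[
A(s)\,\frac{s-1}{s-u}\prod_\rho\frac{s+\bar\rho-2\sigma}{s-\rho}
\]
is holomorphic and $O(|s|^{1/2})$ in $\Re s\ge\sigma$, and has modulus
$|A(s)|$ on the boundary. By Poisson's formula and the Cauchy--Schwarz
inequality, its squared modulus at $s=\sigma+z$ is at most $I$. At this
point $|A(s)-1|\le2^{2-W}$, so $|A(s)(s-1)/(s-u)|^2\ge e^{-3/\tau}$.
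With $a=\delta-u/2$, each zero contributes to the logarithm
\[
\log\frac{(W+a)^2+(\gamma-\tau)^2}{(W-a)^2+(\gamma-\tau)^2}
\ge\frac{4Wa}{W^2+a^2+(\gamma-\tau)^2}
\ge\frac{4\pi aP_\tau(\gamma)}{1+W^{-2}}\,.
\]
Hence
\[
2\pi\sum_\rho\max(2\delta-u,0)P_\tau(\gamma)\le(1+W^{-2})(\log I+3/\tau).
\]
Integrate over $0<u\le0.99$. For $0<\delta<\frac12$ the integral of
$\max(2\delta-u,0)$ is at least $0.9999\cdot2\delta^2$. Using the symmetry
of the zeros, Lemma~\ref{lem:mean}, and $\tau^{-0.1}\log\tau\le1.63$, we get
\begin{equation}\label{eq:Poisson}
\sum_\rho\delta^2P_\tau(\gamma)
\le\frac{5\pi^2/6+0.474+0.001}{0.9999\cdot2\pi\log\tau}
\le\frac{1.39}{\log\tau}\,.
\end{equation}

Integrate \eqref{eq:Poisson} over
$T-2T^{3/4}\le\tau\le T+h+2(T+h)^{3/4}$. This interval has length at most
$1.0012(h+4T^{3/4})$, and $\log\tau\ge0.9999\log T$ on it. For
$\gamma\in[T,T+h]$ it contains all $\tau$ with
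$|\tau-\gamma|\le2\gamma^{3/4}$. There $W=(1+0.0012\vartheta)\gamma^{3/4}$,
so
\[
\int P_\tau(\gamma)\dif\tau\ge0.998\cdot\tfrac2\pi\arctan2>0.703.
\]
Since $1.39\cdot1.0012/(0.9999\cdot0.703)<1.99$, the theorem follows.
\end{proof}

\section{Convergent sums}\label{sec:convergent}

\begin{proof}[Proof of Theorem~\ref{thm:convergent}]
We have $\frac12\phi(t)\log t\le\int_{\sqrt t}^t\phi(x)x^{-1}\dif x\to0$.
Also $|\phi^{(j)}(t+1)|\le|\phi^{(j-1)}(t)|$ for $1\le j\le k$, by
monotonicity. Lemma~\ref{lem:U} and $S(t)\ll\log t$ now give $B_k(t)\to0$.
Letting $T_2\to\infty$ in Lemma~\ref{lem:finite}, we obtain \eqref{eq:main}
with
\[
R_k(T)=(-1)^{k+1}\int_T^\infty\phi^{(k+1)}(t)U_k(t)\dif t,\qquad
Z_k(T)=\sump_{T\le\gamma}\big(\phi(\gamma)-\phi_k(\rho)\big).
\]
The estimates below show that both converge absolutely.

By Lemma~\ref{lem:U} and integration by parts,
\[
|R_k(T)|\le(a_k+b_k\log T)|\phi^{(k)}(T)|
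+b_k\int_T^\infty\frac{|\phi^{(k)}(t)|}t\dif t,
\]
which implies \eqref{eq:R}. In Taylor's formula for
$\phi''(\gamma-\frac12)$ about $\gamma$, all terms and the remainder are
non-negative. Thus
\[
|\phi(\gamma)-\phi_k(\rho)|
\le\frac{\delta^2}2\sum_{j=0}^{k-2}\frac{|\phi^{(j+2)}(\gamma)|}{2^jj!}
\le\frac{\delta^2}2\,\phi''(\gamma-\tfrac12).
\]
By \cite{PT}, only zeros with $\gamma\ge V+\frac12$ contribute.
Theorem~\ref{thm:off} gives
\begin{align*}
|Z_k(T)|&\le\frac12\int_V^\infty|\phi'''(t)|
\sum_{V\le\gamma-1/2\le t}\delta^2\dif t\\
&\le\frac1{\log V}\int_V^\infty|\phi'''(t)|\,(t-V+4V^{3/4})\dif t,
\end{align*}
and the last expression equals the right side of \eqref{eq:Z}.
\end{proof}

\begin{remark}\label{rem:exp}
If $\phi$ is completely monotone and tends to zero, Bernstein's theorem
gives a positive measure $\mu$ on $(0,\infty)$ such that
\begin{equation}\label{eq:Bernstein}
\phi(t)=\int_0^\infty e^{-vt}\dif\mu(v)\qquad(t\ge T_0).
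\end{equation}
Hence $|\phi^{(k)}(T)|\le\big(k/(e(T-T_0))\big)^k\phi(T_0)$, and the choice
$k=\lfloor(T-T_0)\log2\rfloor$ gives $R_k(T)\ll_\phi2^{-T}$.
\end{remark}

\begin{example}
Take $\phi(t)=t^{-2}$ and $T=1000$, so that $N(T)=649$. The bounds are
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$|E_2|$, from \cite{BPT}&$|R_2|$&$|R_{10}|$&$|R_{20}|$&$|Z_k|$\\ \hline
$9.965\times10^{-9}$&$7.1\times10^{-11}$&$7.1\times10^{-28}$&
$3.6\times10^{-44}$&$2.61\times10^{-39}$\\ \hline
\end{tabular}
\end{center}
Even with every zero up to height $3\times10^{12}$, the right side of
\eqref{eq:BPT} exceeds $5\times10^{-37}$. Here and in
Example~\ref{ex:div} we give truncation bounds only; we have not computed
the digits of the sums.
\end{example}

Under $(M_1)$ alone, the proof above still gives \eqref{eq:main} for $k=1$,
with $Z_1=0$ and $R_1(T)=\int_T^\infty\phi''(t)U_1(t)\dif t$. Now $\phi''$
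may oscillate in step with the primes, so we extract their contribution. Put
\[
\omega(t):=\min\left(\log T,\
\left\lceil\log\Big(e+\frac{t\phi''(t)}{|\phi'(t)|}\Big)\right\rceil\right),
\qquad X(t):=T^{1/(135\omega(t))},
\]
reading $0/0$ as $0$, and let
\[
D_X(t):=\frac1\pi\sum_{2\le n\le X}
\frac{\Lambda(n)\cos(t\log n)}{\sqrt n\,\log^2n}\,.
\]

\begin{theorem}\label{thm:convex}
Suppose that $\phi$ satisfies $(M_1)$ and
$\int_{T_0}^\infty\phi(t)\log t\dif t<\infty$. If $T\ge T_0$ exceeds an
absolute constant, then, with an absolute implied constant,
\[
R_1(T)-\int_T^\infty\phi''(t)D_{X(t)}(t)\dif t
\ll\int_T^\infty\frac{\omega(t)^2}{\log^2T}\,\phi''(t)\log t\dif t
+\frac{\phi(T)}{T\log T}\,.
\]
\end{theorem}

Since $\int_T^\infty\phi''(t)\log t\dif t\le|\phi'(T)|\log T+\phi(T)/T$,
this bound is never of larger order than \eqref{eq:BPT}. If
$t\phi''(t)\ll|\phi'(t)|$, it is $O((|\phi'(T)|+\phi(T)/T)/\log T)$.

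\begin{proof}
Inoue \cite[Thm.~5 and Lem.~1]{Inoue}, with $m=1$ and $\sigma=\frac12$,
shows that for integers $r\ge1$, large $Y$ and $3\le X\le Y^{1/(135r)}$,
\[
\frac1Y\int_{14}^Y|U_1(t)-D_X(t)|^{2r}\dif t
\le\frac{C_0^r\,r!}{(\log X)^{2r}}+\frac{C_0^r\,r^{4r}}{(\log Y)^{2r}}\,,
\]
where $C_0$ is absolute. For $X=T^{1/(135r)}$ and $Y\ge T$, the right side
is at most $(L_r/e)^{2r}$, where $L_r=Cr^2/\log T$ and $C$ is absolute.

Where $X(t)<3$ we have $\omega(t)\gg\log T$, and Lemma~\ref{lem:U} suffices.
Elsewhere $\omega(t)$ is an integer $r$, and
$\phi''(t)\le e^r|\phi'(t)|/t$. Apply $|x|\le L_r+L_r^{1-2r}x^{2r}$ to
$x=U_1-D_X$, and split the range dyadically. The set where $\omega=r$
contributes at most
\[
L_r\int_{\omega(t)=r}\phi''(t)\dif t+2e^{-r}L_r\sum_{j\ge0}|\phi'(2^jT)|.
\]
The last sum is $O(|\phi'(T)|+\phi(T)/T)$. Summing over $r$ completes the
proof.
\end{proof}

\section{Divergent sums}\label{sec:divergent}

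If $\int_{T_0}^\infty\phi(t)t^{-1}\dif t<\infty$ and $(M_1)$ holds, then by
\cite[Thm.~2]{BPT} the difference
\[
F(T_0,T):=\sump_{T_0\le\gamma\le T}\phi(\gamma)
-\frac1{2\pi}\int_{T_0}^T\phi(t)\log(t/2\pi)\dif t
\]
has a limit $F(T_0)$ as $T\to\infty$. This limit can be estimated as
accurately as a convergent sum.

\begin{theorem}\label{thm:divergent}
Suppose that $\phi$ satisfies $(M_k)$ with $k\ge2$, that
$\int_{T_0}^\infty\phi(t)t^{-1}\dif t<\infty$, and that $T\ge T_0+\frac12$.
Then
\begin{multline*}
F(T_0)=F(T_0,T)
+\frac1\pi\int_T^\infty\phi(t)\big(\theta'(t)-\tfrac12\log(t/2\pi)\big)\dif t\\
-B_k(T)+R_k(T)+Z_k(T),
\end{multline*}
where $R_k$ and $Z_k$ satisfy \eqref{eq:R} and \eqref{eq:Z}.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:finite} to $F(T_0,T_2)-F(T_0,T)$ and let
$T_2\to\infty$. The displayed integral converges because its integrand is
$O(t^{-2})$. Our treatment of $B_k$, $R_k$ and $Z_k$ in
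\S\ref{sec:convergent} used only the present hypotheses.
\end{proof}

\begin{example}\label{ex:div}
Let $T\le3\times10^{12}$. For $\phi(t)=1/t$ we get
$|Z_k|<3.9\times10^{-27}$, and for $\phi(t)=1/\log^2(t/2\pi)$, with $T_0=7$,
we get $|Z_k|<1.2\times10^{-18}$. Both functions are completely monotone, so
$R_k$ can be made negligible already at $T=1000$. The errors obtained in
\cite{BPTH} and \cite{BPT} are $10^{-18}$ and $10^{-10}$, from $10^{10}$ and
$10^9$ zeros respectively.
\end{example}

\section{Optimal weights}\label{sec:optimal}

In this section we assume RH and prove Theorem~\ref{thm:optimal}.
Ordinates have either sign, $\hat h(\xi)=\int_\R h(t)e^{-i\xi t}\dif t$, and
$\mu$ is as in \eqref{eq:Bernstein}. Fix $0<\kappa<\frac12$ and let $T$ be
large. Implied constants may depend on $\phi$ and $\kappa$.

The error of a rule is governed by the values of $\hat\psi$ at the
logarithms of prime powers. Up to a threshold $b$ these points are sparse
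enough for $\hat\psi$ to vanish at all of them, and beyond it they are not.
We take $(T_1,J)=(T,-12)$ and the upper sign below in part (a), and
$(T_1,J)=(T+1,12)$ and the lower sign in part (b). Define
\[
e^b=(1\mp\kappa)\frac{T(\log T)^{3/2}}{\sqrt{2\pi}}\,,\qquad
K=T_1\sqrt{\frac b{2\pi}}\,,\qquad y(\xi)=\frac{\xi^2-b^2}{2b}\,.
\]
Since $e^{-T(b-1)}=(1\mp\kappa)^{-T}\varepsilon(T)$ and $\kappa$ is
arbitrary, it suffices to prove each part with $e^{-T(b-1)}$ in place of
$\varepsilon(T)$.

For $\Im y\ge0$ let
\[
\Psi(y)=e^y\erfc\sqrt y+2\sqrt{y/\pi},\qquad\text{so that}\qquad
\Psi'(y)=e^y\erfc\sqrt y.
\]
Then $|\Psi'(y)|\le1$ and $\Psi'(y)\ll|y|^{-1/2}$. The function $\Im\Psi$
vanishes on $[0,\infty)$, and for $x>0$ we have
\begin{equation}\label{eq:Dawson}
\frac{\sqrt\pi}2\Im\Psi(-x^2)=x-e^{-x^2}\!\int_0^xe^{u^2}\dif u
=x-\frac1{2x}+O(x^{-3}).
\end{equation}
The middle expression shows that $\Im\Psi\ge0$ on $\R$.

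The increasing function $\nu(y):=K\Re\Psi(y)$, $y\in\R$, equals $Ke^y$ for
$y\le0$. Let $\varrho(\xi)$ be the derivative of $\nu(y(\xi))$. As
$e^b/b\sim(1\mp\kappa)K$, we have
\begin{equation}\label{eq:density}
\begin{aligned}
&e^\xi/\xi=(1\mp\kappa+o(1))\varrho(\xi)&&(b-b^{1/3}\le\xi\le b),\\
&\varrho(\xi)\le K\xi/b\quad\text{and}\quad\varrho(\xi)\ll K&&(\xi\ge b).
\end{aligned}
\end{equation}
Here $e^\xi/\xi$ is the density of the logarithms of primes. We use the
prime number theorem with error $O(xe^{-c\sqrt{\log x}})$.

\begin{lemma}\label{lem:G}
Let $\log2\le z_1\le z_2\le\cdots$, and let $n(x)$ count the $k$ with
$y(z_k)\le x$. Suppose that $n(x)-\nu(x)\ll T/b^5$ for all $x$, and that
$|n(x)-\nu(x)-J\,1_{x>0}|\le2$ for $|x|\ge T$. Then, for a suitable $c>0$,
the function $G(\xi)=c\prod_k(1-\xi^2/z_k^2)$ has exponential type at most
$T_1$, and for $v\ge0$,
\begin{equation}\label{eq:Giv}
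\log G(iv)=T_1\sqrt{b^2+v^2}-\frac{T_1b}{\sqrt{b^2+v^2}}
+O\big(T/b+\log(2+v)\big).
\end{equation}
If $J=-12$, then
\begin{equation}\label{eq:Gsmall}
|G^{(j)}(\xi)|\le e^{O(T/b)}\xi^{-6}\qquad(\xi\ge b,\ 0\le j\le2).
\end{equation}
If $J=12$ and $z_{k+1}-z_k\ge e^{-2b^3}$ for all $k$, then
\begin{equation}\label{eq:Glarge}
\sum_k\frac{z_k}{|G'(z_k)|}\le e^{O(T/b)}.
\end{equation}
\end{lemma}

\begin{proof}
Write $y_k=y(z_k)$, $G(\xi)=f(y(\xi))$ and $\eta=e^{-b^4}$. Choose $c$ so
that $\log|f(i)|=\pi K\Im\Psi(i)$. For $\Im y\ge\eta$ put
$\ell(x)=\log|(x-y)/(x-i)|$. Then $\log|f(y)/f(i)|=\int\ell\dif n$.
Integrating Schwarz's formula
\[
\Psi'(y)=\frac1{\pi i}\int_\R\frac{\Re\Psi'(x)}{x-y}\dif x
\]
from $i$ to $y$ gives $\int\ell\dif\nu=\pi K\Im(\Psi(y)-\Psi(i))$.

The function $\ell$ vanishes at $\pm\infty$, has at most two turning points,
and lies between $-\log((2+|y|)/\eta)$ and $\log(2+|y|)$. Its total variation
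is therefore at most $4\log(2+|y|)+2b^4$. Its variation on $[-T,T]$ is
$O(b^4)$, uniformly in $y$. Integrating by parts against
$n-\nu-J\,1_{x>0}$, and noting that $\ell(0)=\log(2+|y|)+O(b^4)$, we obtain
\begin{equation}\label{eq:f}
\log|f(y)|=\pi K\Im\Psi(y)+(J+8\vartheta)\log(2+|y|)+O(T/b)
\quad(\Im y\ge\eta).
\end{equation}

Since $f$ has genus zero and real zeros, $|f(y)|$ increases with $|\Im y|$.
Also, changing $y$ by $O(\eta)$ changes $K\Psi(y)$ by $O(1)$. Thus
\eqref{eq:f} gives the bound on the type. When $J=-12$ it also gives
$|f(y)|\le e^{O(T/b)}(2+|y|)^{-4}$ within distance $\eta$ of $[0,\infty)$,
and Cauchy's inequalities yield \eqref{eq:Gsmall}.

If $y=y(iv)$, then $y_k-y\gg1/b$ for every $k$. Hence
$\sum_k\eta^2/(y_k-y)^2\ll1$, and $|f(y)|\asymp|f(y+i\eta)|$. Now
\eqref{eq:Giv} follows from \eqref{eq:f} and \eqref{eq:Dawson}.

In the last case the $y_k$ are at least $\eta$ apart, so
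\[
\eta|f'(y_k)|=|f(y_k+i\eta)|\prod_{j\ne k}
\Big(1+\frac{\eta^2}{(y_j-y_k)^2}\Big)^{-1/2}
\ge e^{-O(T/b)}(2+|y_k|)^4.
\]
As $z_k/G'(z_k)=b/f'(y_k)$ and $\sum_k(2+|y_k|)^{-4}\ll K$, this proves
\eqref{eq:Glarge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(a)]
Let $n_0(x)$ count the points $y(\log q)\le x$, where $q\le e^b$ is a prime
power. By \eqref{eq:density} and the prime number theorem, the increment of
$n_0$ on any interval exceeds that of $\nu$ by at most $O(T/b^5)$. Add
further points, with counting function
\[
\Big\lfloor\sup_{x'\le x}\big(\nu(x')-n_0(x')\big)\Big\rfloor.
\]
The total count lies between $\nu-1$ and $\nu+O(T/b^5)$. It is at most $\nu$
for $x\ge1$, because $\nu(1)-\nu(0)\gg K$. Move the added points below
$-b/4$ to $0$; there are at most $Ke^{-b/4}$ of them. Then delete twelve
added points in $[0,1]$. Lemma~\ref{lem:G} now applies with $J=-12$, and
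$G(\log q)=0$ for all prime powers $q\le e^b$.

Below, $\varepsilon$ denotes various quantities of the form
$e^{-T(b-1)+o(T)}$. For fixed $C$ we have
$T\sqrt{b^2+v^2}\ge b\sqrt{T^2-C^2}+Cv$. So \eqref{eq:Giv} gives
\begin{equation}\label{eq:invG}
1/G(iv)\le\varepsilon\,e^{-(T_0+1)v}\qquad(v\ge0).
\end{equation}
By the Paley--Wiener theorem, $G=\hat g$ for a continuous, real, even $g$
supported in $[-T,T]$. Our weight is
\[
\psi=g*\varphi,\qquad
\varphi(t)=\int_0^\infty e^{-v|t|}\frac{d\mu(v)}{G(iv)}\,.
\]
For $t\ge T$ we have $\int g(u)e^{-v(t-u)}\dif u=e^{-vt}G(iv)$, so
$\psi(t)=\phi(|t|)$ for $|t|\ge T$. Moreover,
\[
\hat\psi(\xi)=G(\xi)\int_0^\infty\frac{2v}{v^2+\xi^2}\,\frac{d\mu(v)}{G(iv)}\,.
\]
By \eqref{eq:Gsmall} and \eqref{eq:invG},
$\hat\psi^{(j)}(\xi)\ll\varepsilon\xi^{-6}$ for $|\xi|\ge b$ and $j\le2$.

Let $\chi$ be smooth and even, with bounded first and second derivatives,
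equal to $1$ on $[-b,b]$ and to $0$ outside $[-b-1,b+1]$. Write
$\psi=\psi_1+\psi_2$, where $\hat\psi_1=\chi\hat\psi$. Then $\psi_1$ is
entire, and Fourier inversion gives
$\psi_2^{(j)}(t)\ll\varepsilon/(1+t^2)$ for $j\le2$. Define
\begin{equation}\label{eq:m}
m(\tau)=\frac1\pi\int_\R\psi(t-\tau)\theta'(t)\dif t+2\Re\psi_1(\tau+i/2).
\end{equation}
By dominated convergence this has the form $A\log\tau+B+o(1)$.

The explicit formula \cite[Thm.~5.12]{IK} reads
\[
\sum_\gamma h(\gamma)=h(\tfrac i2)+h(-\tfrac i2)+\frac1\pi\int_\R h\theta'
-\frac1{2\pi}\sum_q\frac{\Lambda(q)}{\sqrt q}
\big(\hat h(\log q)+\hat h(-\log q)\big)
\]
for $\hat h\in C_c^\infty(\R)$. It extends to $h(t)=\psi_1(t-\tau)$: apply
it to translates of the inverse transform of $\chi$, and integrate against
$\psi$, using $\int|\psi(t)|\log(2+|t|)\dif t<\infty$. For $\psi_2$ we use
\eqref{eq:N} and integrate by parts twice. The result is
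\[
\EE(\tau)=-\frac1\pi\sum_q\frac{\Lambda(q)}{\sqrt q}
\hat\psi_1(\log q)\cos(\tau\log q)
+2\psi_2(\tau)+\int_\R\psi_2''(t)S_1(|t+\tau|)\dif t.
\]
Only $e^b<q<e^{b+1}$ contribute to the sum, which is therefore
$O(\varepsilon)$. The two bounds for $\EE$ now follow from the classical
estimates $S_1(t)\ll\log(2+t)$ and $\int_0^YS_1(t)^2\dif t\ll Y$
\cite[Chs.~9 and 14]{Titch}, the second with the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(b)]
Take any rule with $\|\EE\|<\infty$. For a prime $p$, Landau's formula
\cite{Landau} gives
\[
\sum_{t\le\gamma\le t+Y}p^{i\gamma}
=-\frac{Y\log p}{2\pi\sqrt p}+O_p\big(\log(2+|t|+Y)\big).
\]
Integrate this against $\psi(t)p^{-it}$. Since $m(\tau)p^{i\tau}$ has mean
zero, we find that $\EE(\tau)p^{i\tau}$ has mean
$-\hat\psi(\log p)\log p/(2\pi\sqrt p)$. By Bessel's inequality,
\begin{equation}\label{eq:Bessel}
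\sum_p\frac{\log^2p}p\,|\hat\psi(\log p)|^2\le4\pi^2\|\EE\|^2.
\end{equation}

We choose the $z_k$ among the logarithms of primes. Start from the points
where $\nu$ takes the values $1,2,\dots$. Set aside the
$O(Ke^{-b^{1/3}})$ points below $y(b-b^{1/3})$, and write the others as
$y(\xi_k)$ with $\xi_k>0$.

Cut $[b-b^{1/3},b^3]$ into blocks of length $\asymp b^{-6}$. By
\eqref{eq:density} and the prime number theorem, each block contains more
logarithms of primes than points $\xi_k$. Replace the $\xi_k$ in each block
by distinct logarithms of primes from that block. The block containing $b$
has $\gg Kb^{-6}$ to spare. Use these for the points set aside, and for
twelve additional points. At every point $z_k$ chosen so far,
\eqref{eq:Bessel} gives
\begin{equation}\label{eq:sample}
\hat\psi(z_k)\ll e^{b^3}\|\EE\|.
\end{equation}
For $\xi_k>b^3$, the intervals $[\xi_k,\xi_k+T^{-2}]$ are $\gg1/K$ apart.
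By the prime number theorem, the primes with $\log p$ in any one of them
satisfy $\sum p^{-1}\log^2p\gg T^{-2}$. So each interval contains some
$z_k=\log p$ with $\hat\psi(z_k)\ll T\|\EE\|$, and \eqref{eq:sample} holds
here too. A block contains $O(Kb^{-6})$ of the chosen points, so after
reordering they satisfy all the hypotheses of Lemma~\ref{lem:G} with $J=12$.

Put $c_k=z_k/G'(z_k)$ and $C(t)=\sum_kc_k\cos(z_kt)$. For $v>0$,
\begin{equation}\label{eq:Laplace}
\int_0^\infty e^{-vt}C(t)\dif t=\sum_k\frac{c_kv}{v^2+z_k^2}
=-\frac v{2G(iv)}\,.
\end{equation}
To justify the last step, expand the reciprocals of the partial products of
$G$ in partial fractions. The coefficients are bounded by $|c_k|$, so
\eqref{eq:Glarge} allows passage to the limit.

Since $T_1>T$, \eqref{eq:Giv} and \eqref{eq:Laplace} show that
$\int_0^Te^{v(T-t)}C(t)\dif t$ is bounded for $v>0$. This entire function of
exponential type is also bounded for $\Re v\le0$, and tends to zero as
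$v\to-\infty$. By the Phragm\'en--Lindel\"of and Liouville theorems it
vanishes. Thus $C=0$ on $[-T,T]$, and the values of $\psi$ on that interval
drop out:
\[
\sum_kc_k\Re\hat\psi(z_k)=\int_\R\psi(t)C(t)\dif t
=2\int_T^\infty\phi(t)C(t)\dif t=-\int_0^\infty\frac{v\dif\mu(v)}{G(iv)}\,.
\]
By \eqref{eq:Glarge} and \eqref{eq:sample}, the left side has modulus at
most $e^{o(T)}\|\EE\|$. The last integrand is positive, and $\mu$ gives
positive mass to some fixed compact subinterval of $(0,\infty)$. So
\eqref{eq:Giv} shows that the last integral is at least $e^{-T(b-1)-o(T)}$.
None of the implied constants depends on the rule, and the proof is
complete.
\end{proof}

\end{document}
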